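\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\begin{document}

\title[Homogenization and harmonic measures by duality]{Periodic homogenization and harmonic measures: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic operator on the half-space whose coefficients are periodic in each Whitney cube. David, Gloria, Qi and Mayboroda proved that it inherits Carleson measure estimates from its homogenized operator, provided the ratio of the period to the size of the cube decays like a large enough power of the distance to the boundary.

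We give a short proof by duality, which compares the two solutions rather than their gradients. It needs no two-scale expansion, no flux corrector, and no bound on the correctors beyond the energy estimate. It also works for every positive power.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

The harmonic measure of an operator $-\nabla\cdot A\nabla$ on the half-space $\Omega=\{(x,t)\,|\,x\in\R^N,\ t>0\}$ can be singular with respect to Lebesgue measure \cite{CFK,MM}. The classical conditions that rule this out ask that $A$ be independent of $t$ \cite{JK}, that it oscillate little on most Whitney cubes (the Dahlberg--Kenig--Pipher, or DKP, condition \cite{KP}), or that it be pointwise close to a field already known to be good \cite{Dahlberg,FKP}.

David, Gloria, Qi and Mayboroda \cite{DGQM} found another mechanism. Oscillations of size one are harmless if they are periodic in each Whitney cube and become fast enough near $\partial\Omega$. Here homogenization acts at arbitrarily small scales, whereas in the work of Kenig and Shen \cite{KS} and of Shen and Zhuge \cite{SZ} it acts above a fixed period. The purpose of this note is to give a simpler proof of the theorem of \cite{DGQM}.

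Fix $0<\lambda\le1$, and call a matrix field $A$ \emph{elliptic} if it is measurable, symmetric, and satisfies $\lambda\Id\le A\le\Id$. Let $\dot H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla v\|_{L^2}$. Its elements are the functions of finite energy and zero trace, and they satisfy Hardy's inequality $\|v/t\|_{L^2}\le2\|\nabla v\|_{L^2}$. For $f\in H^{1/2}(\R^N)\cap L^\infty(\R^N)$, the problem
\begin{equation}\label{e.dir}
-\nabla\cdot A\nabla u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega
\end{equation}
has a unique weak solution with $\nabla u\in L^2(\Omega)$, and $|u|\le\|f\|_{L^\infty}$ by the maximum principle. We write $T_R(x):=\big(x+(-\frac R2,\frac R2)^N\big)\times(0,R)$ for the Carleson tents.

\begin{definition}\label{def:CME}
An elliptic field $A$ \emph{satisfies Carleson measure estimates} if there is a constant $C$ such that, for all $f\in H^{1/2}(\R^N)\cap L^\infty(\R^N)$, the solution of \eqref{e.dir} obeys\footnote{In the main theorem of \cite{DGQM} the norm of $f$ is printed without the square, and it is normalized to $1$ in the proof. We use the homogeneous form.}
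\[
\sup_{x\in\R^N,\,R>0}R^{-N}\int_{T_R(x)}t|\nabla u|^2\le C\|f\|_{L^\infty}^2 .
\]
\end{definition}

Such estimates characterize the $A_\infty$ property of harmonic measure \cite{DKP,KKPT}. This explains their interest, but plays no role below.

\subsection{Periodic homogenization}\label{sec:hom}

We need one definition and one identity. Let $a$ be a $\Z^{N+1}$-periodic elliptic field and let $Q$ be the unit cube of $\R^{N+1}$.

\begin{definition}\label{def:hom}
For $1\le i\le N+1$, the corrector $\phi^i\in H^1_\loc(\R^{N+1})$ is the periodic solution with mean zero of $\nabla\cdot a(e_i+\nabla\phi^i)=0$. The homogenized matrix $\bar a$ and the fields $q^i$ are given by
\[
\bar ae_i:=\int_Qa(e_i+\nabla\phi^i),\qquad q^i:=a(e_i+\nabla\phi^i)-\bar ae_i .
\]
\end{definition}

The constant matrix $\bar a$ is elliptic \cite[Chapter~1]{JKO}. By construction, $q^i$ is periodic, divergence-free and of mean zero. The energy estimate and Poincar\'e's inequality give
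\begin{equation}\label{e.corr}
\int_Q|\phi^i|^2+|q^i|^2\le C(N,\lambda).
\end{equation}

Set $a_\e:=a(\frac\cdot\e)$, $\phi^i_\e:=\e\phi^i(\frac\cdot\e)$ and $q^i_\e:=q^i(\frac\cdot\e)$. If $u\in H^1(U)$ solves $\nabla\cdot a_\e\nabla u=0$ in an open set $U$, then for all $\psi\in C_c^\infty(U)$,
\begin{equation}\label{e.tartar}
\int\psi\,e_i\cdot(a_\e-\bar a)\nabla u=\int\big(\phi^i_\e\,a_\e\nabla u-u\,q^i_\e\big)\cdot\nabla\psi .
\end{equation}
To see this, note that $e_i\cdot(a_\e-\bar a)\nabla u=q^i_\e\cdot\nabla u-\nabla\phi^i_\e\cdot a_\e\nabla u$ by symmetry. Then test $\nabla\cdot q^i_\e=0$ with $u\psi$, and the equation for $u$ with $\phi^i_\e\psi$. This is the computation behind Tartar's method of oscillating test functions \cite{MT}.

\subsection{Main result: any power rate is enough}\label{sec:main}

The coefficients are those of \cite{DGQM}. The half-space is tiled by the Whitney cubes
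\[
W_{kj}:=\big(2^kj+[-2^{k-1},2^{k-1})^N\big)\times[2^k,2^{k+1}),\qquad k\in\Z,\ j\in\Z^N .
\]
For each $k<0$ and $j\in\Z^N$, take a number $0<\e_{kj}\le1$ and a $\Z^{N+1}$-periodic elliptic field $A_{kj}$, with homogenized matrix $\bar A_{kj}$. Given a constant elliptic matrix $A_\infty$, put
\begin{equation}\label{e.defA}
A:=A_{kj}\big(\tfrac{\cdot}{2^k\e_{kj}}\big),\quad \bar A:=\bar A_{kj}\quad\text{on }W_{kj}\ (k<0),\qquad A=\bar A:=A_\infty\quad\text{on }\{t\ge1\}.
\end{equation}
From now on $u$ is the solution of \eqref{e.dir}, and $\bar u$ is the solution with the same data $f$ and with $\bar A$ in place of $A$.

\begin{theorem}\label{th:main}
Let $A$ and $\bar A$ be as in \eqref{e.defA}, and suppose that for some $\alpha>0$ and $K>0$ we have $\e_{kj}\le K2^{\alpha k}$ for all $k<0$ and $j\in\Z^N$. Then for all $f\in H^{1/2}(\R^N)\cap L^\infty(\R^N)$, $x\in\R^N$ and $R>0$,
\begin{equation}\label{e.main}
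\int_{T_R(x)}t|\nabla u|^2\le C\int_{T_{4R}(x)}t|\nabla\bar u|^2+CR^N\|f\|_{L^\infty}^2 ,
\end{equation}
where $C$ depends only on $N,\lambda,\alpha,K$. In particular, if $\bar A$ satisfies Carleson measure estimates, then so does $A$.
\end{theorem}

The main theorem of \cite{DGQM} is the last assertion for $\alpha=\frac{3p-1}{2(p-1)}>\frac32$, where $2p>2$ is Meyers' exponent. Corollary~1 of \cite{DGQM} lowers this to $\alpha=\frac32$ when $\bar A$ depends only on $t$, and to $\alpha=1$ when $\bar A$ is constant. Theorem~\ref{th:main} contains all three statements.

\begin{remark}
We compare the two proofs and indicate where our ingredients come from.
\begin{itemize}
\item The proof in \cite{DGQM} approximates $\nabla u$ strongly. It glues two-scale expansions over all Whitney cubes, bounds the energy of the result, derives an equation for the error by means of flux correctors, and estimates that error on tents. This requires $L^\infty$ bounds on both kinds of correctors. By interior estimates, however, it is enough to know that $u-\bar u$ is small in $L^1$, and this follows from \eqref{e.tartar} by duality. From \cite{DGQM} we keep the separate treatment of large $t$, and the use of a cut-off and Meyers' estimate near the faces of the cubes. De Giorgi--Nash--Moser theory enters both proofs: there for the correctors, here for the solutions and the dual problem.
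\item The duality formula \eqref{e.dual} below is the usual starting point of perturbation theory for harmonic measures \cite{Dahlberg,FKP}. Duality is also a standard route to convergence rates in homogenization: see \cite{Griso}, and \cite{Zhuge} for media with an interface. For the use of weak norms of $(A-\bar A)\nabla u$ to measure homogenization, see \cite{AK}.
\item The weighted inequality \eqref{e.hardy} below is a dual form of the strong barriers of Ancona \cite{Ancona}; see also \cite{Hara}. We prove it directly.
\end{itemize}
\end{remark}

For an example, let all the $A_{kj}$ equal one non-constant field $a$, and let $A_\infty=\bar a$. Then $\bar A$ is constant, while $A$ violates the DKP condition. Theorem~\ref{th:main} applies as soon as the period at height $t$ is $O(t^{1+\alpha})$ for some $\alpha>0$, where \cite{DGQM} requires $O(t^2)$.

As a by-product, we can compare the harmonic measures $\omega^X$ of $A$ and $\bar\omega^X$ of $\bar A$, without assuming Carleson measure estimates for either field.

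\begin{corollary}\label{cor}
Let $A$, $\bar A$ and $\e_{kj}$ be as in Theorem~\ref{th:main}. There are $C,\kappa>0$, depending only on $N,\lambda,\alpha,K$, such that for all $X=(x,t)\in\Omega$ the total variation of $\omega^X-\bar\omega^X$ is at most $Ct^\kappa$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}

We normalize $\|f\|_{L^\infty}=1$, so that $|u|,|\bar u|\le1$. Constants in $\lesssim$ depend only on $N,\lambda,\alpha,K$, and suprema are essential suprema. For a Whitney cube $W$ of side-length $\ell$, let $W^*$ be the concentric open cube of side-length $\frac32\ell$. On $W^*$ we have $\frac34\ell<t<\frac94\ell$. Hence each enlarged cube meets a bounded number of others, all of comparable size.

We use two classical estimates. They hold for any elliptic field $B$ and any bounded $g$, with $p>1$, $\mu\in(0,1)$ and constants that depend only on $N$ and $\lambda$. First, if $v\in H^1(W^*)$ solves $-\nabla\cdot B\nabla v=g$ in $W^*$, then
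\begin{equation}\label{e.int}
\sup_W|v|+\ell\Big(\fint_W|\nabla v|^{2p}\Big)^{\frac1{2p}}\lesssim\fint_{W^*}|v|+\ell^2\sup_{W^*}|g| .
\end{equation}
This is local boundedness \cite[Theorem~4.1]{HL} followed by the inequalities of Caccioppoli and Meyers \cite{Meyers}. Second, if $v\in\dot H^1_0(\Omega)$ is bounded and solves the same equation in $\Omega$, then the boundary H\"older estimate \cite[Theorem~8.27]{GT} gives, after rescaling,
\begin{equation}\label{e.bdry}
|v(x,t)|\le C_0\Big(\frac tr\Big)^\mu\Big(\sup_\Omega|v|+r^2\sup_\Omega|g|\Big)\qquad\text{for }0<t\le r,
\end{equation}
with $C_0\ge1$. We set $\beta:=\frac{p-1}{2p(N+6)}$ and $\gamma:=\min\{\alpha\beta,\frac\mu2\}$.

\medskip

The region $\{t\ge2\}$, which meets $T_R=T_R(x)$ only if $R>2$, is handled by an integration by parts. Fix a smooth function $\theta\ge0$ with $\theta(t)=0$ for $t\le\frac32$ and $\theta(t)=t$ for $t\ge2$. Let $\zeta$ be the product of $\theta(t)$ and a standard cut-off for $T_R$ in $T_{2R}$, so that $|\nabla^2\zeta|\lesssim(\mathds 1_{t\le2}+R^{-1})\mathds 1_{T_{2R}}$. Since $\nabla\cdot A_\infty\nabla(u^2)=2A_\infty\nabla u\cdot\nabla u$ for $t>1$,
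\begin{equation}\label{e.up}
2\lambda\int_{T_R\cap\{t\ge2\}}t|\nabla u|^2\le\int u^2\,\nabla\cdot A_\infty\nabla\zeta\lesssim R^N .
\end{equation}

For the region $\{t<2\}$, it is enough to prove that for every Whitney cube $W$,
\begin{equation}\label{e.close}
\fint_{W^*}|u-\bar u|\lesssim\ell^\gamma .
\end{equation}
Indeed, by \eqref{e.int} for $v=u-\fint_{W^*}\bar u$, Poincar\'e's inequality for $\bar u$, and \eqref{e.close},
\[
\int_Wt|\nabla u|^2\lesssim\ell^N\Big(\fint_{W^*}|v|\Big)^2\lesssim\int_{W^*}\big(t|\nabla\bar u|^2+t^{2\gamma-1}\big).
\]
If $W$ meets $T_R\cap\{t<2\}$, then $W^*\subset T_{4R}\cap\{t<3\}$. Since $\int_0^3t^{2\gamma-1}dt<\infty$, summing over these cubes and adding \eqref{e.up} gives \eqref{e.main}.

\medskip

We prove \eqref{e.close} by duality. Fix a Whitney cube $W_0$ of side-length $\ell_0$. Let $g:=\operatorname{sgn}(u-\bar u)\mathds 1_{W_0^*}$, and let $h\in\dot H^1_0(\Omega)$ solve $-\nabla\cdot\bar A\nabla h=g$ (it exists by Hardy's inequality and the Lax--Milgram lemma). Test this equation with $u-\bar u\in\dot H^1_0(\Omega)$, and the equations for $u$ and $\bar u$ with $h$. We get
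\begin{equation}\label{e.dual}
\int_{W_0^*}|u-\bar u|=\int_\Omega\bar A\nabla(u-\bar u)\cdot\nabla h=\int_\Omega(\bar A-A)\nabla u\cdot\nabla h .
\end{equation}
In Steps~1 and~2 below we show that
\begin{equation}\label{e.hardy}
\int_\Omega t^{\gamma-2}|h|\lesssim\int_\Omega t^\gamma|g|,
\end{equation}
and that for each $W=W_{kj}$ with $k<0$,
\begin{equation}\label{e.cube}
\Big|\int_W(A-\bar A)\nabla u\cdot\nabla h\Big|\lesssim\e_{kj}^\beta\Big(\int_{W^*}t^{-2}|h|+|W|\sup_{W^*}|g|\Big).
\end{equation}
These two estimates imply \eqref{e.close}. Indeed, $A=\bar A$ on the cubes with $k\ge0$, while for $k<0$ we have $\e_{kj}^\beta\lesssim2^{\gamma k}\lesssim t^\gamma$ on $W_{kj}^*$. The last term of \eqref{e.cube} vanishes unless $W^*$ meets $W_0^*$. Summing \eqref{e.cube} in \eqref{e.dual} and then using \eqref{e.hardy}, we therefore obtain
\[
\int_{W_0^*}|u-\bar u|\lesssim\int_\Omega t^{\gamma-2}|h|+\ell_0^\gamma|W_0|\lesssim\ell_0^\gamma|W_0| .
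\]

\step1 Proof of \eqref{e.hardy}.\\
Let $s>0$, let $E\subset\{0<t<s\}$ be a compact box, and let $w\in\dot H^1_0(\Omega)$ solve $-\nabla\cdot\bar A\nabla w=\operatorname{sgn}(h)\mathds 1_E$. By \eqref{e.int}, $M:=\sup_E|w|$ is finite. Testing the equation with $(\pm w-M)_+$, which vanishes on $E$, shows that $|w|\le M$ in all of $\Omega$. Now \eqref{e.bdry} with $r=\Lambda s$ and $\Lambda:=(2C_0)^{1/\mu}$ gives
\[
|w(x,t)|\le\tfrac12(t/s)^\mu(M+\Lambda^2s^2)\qquad\text{for }t\le s .
\]
Taking the supremum over $E$, we find $M\le\Lambda^2s^2$. Hence $|w|\le\Lambda^2s^2\min\{1,(t/s)^\mu\}$ in $\Omega$. Since $\int_E|h|=\int_\Omega\bar A\nabla w\cdot\nabla h=\int_\Omega gw$, letting $E$ exhaust the strip yields
\[
\int_{\{0<t<s\}}|h|\le\Lambda^2s^2\int_\Omega\min\{1,(t/s)^\mu\}\,|g| .
\]
Multiply by $s^{\gamma-3}$ and integrate over $s\in(0,\infty)$. As $0<\gamma<\mu$, the result is
\[
\frac1{2-\gamma}\int_\Omega t^{\gamma-2}|h|\le\Lambda^2\Big(\frac1\gamma+\frac1{\mu-\gamma}\Big)\int_\Omega t^\gamma|g| .
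\]

\step2 Proof of \eqref{e.cube}.\\
Write $\e:=\e_{kj}$ and $F:=(A-\bar A)\nabla u$. The estimate is unchanged if we replace $u,h,g$ by $u(\ell\,\cdot),h(\ell\,\cdot),\ell^2g(\ell\,\cdot)$ and rescale the cube and the coefficients accordingly. So we may assume that $\ell=1$ and $A=A_{kj}(\frac\cdot\e)$ on $W$. By homogeneity in $(h,g)$, we may also assume that the bracket in \eqref{e.cube} equals $1$. Then \eqref{e.int} and $|u|\le1$ give
\begin{equation}\label{e.norm}
\|\nabla u\|_{L^2(W)}+\|F\|_{L^2(W)}+\|\nabla h\|_{L^{2p}(W)}+\|g\|_{L^\infty(W)}\lesssim1 .
\end{equation}

We first test $F$ against a smooth function $\psi$ with compact support in the interior of $W$, using \eqref{e.tartar} with $a=A_{kj}$. The period cells $P$, of side-length $\e\le1$, that meet $W$ have total volume $\lesssim1$. By \eqref{e.corr}, on their union we have $\|\phi^i_\e\|_{L^2}\lesssim\e$ and $\|q^i_\e\|_{L^2}\lesssim1$. Since $q^i_\e$ has mean zero on each cell, Poincar\'e's inequality gives
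\[
\Big|\int q^i_\e\cdot u\nabla\psi\Big|=\Big|\sum_P\int_Pq^i_\e\cdot\Big(u\nabla\psi-\fint_Pu\nabla\psi\Big)\Big|\lesssim\e\|\nabla(u\nabla\psi)\|_{L^2}.
\]
Both terms on the right of \eqref{e.tartar} thus carry a factor $\e$, and by \eqref{e.norm},
\begin{equation}\label{e.weak}
\Big|\int_W\psi F\Big|\lesssim\e\|\psi\|_{C^2}.
\end{equation}

It remains to approximate $\nabla h$ by such test functions. For $0<\eta\le1$, take a cut-off $0\le\chi\le1$ with $|\nabla\chi|\le\eta^{-1}$ that vanishes within distance $2\eta$ of $\R^{N+1}\setminus W$ and equals $1$ beyond distance $3\eta$. Since $\bar A$ is constant on $W$, the function $h$ is $H^2_\loc$ in the interior of $W$, where $-\nabla\cdot\bar A\nabla\partial_mh=\partial_mg$ for each $m$. Testing with $\chi^2\partial_mh$ gives Caccioppoli's inequality
\[
\|\nabla(\chi\nabla h)\|_{L^2}\lesssim\eta^{-1}\|\nabla h\|_{L^2(W)}+\|g\|_{L^2(W)}\lesssim\eta^{-1}.
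\]
Let $\Psi:=\rho*(\chi\nabla h)$, where $\rho$ is a standard mollifier supported in the ball of radius $\eta^2$. Then $\Psi$ is smooth, it has compact support in the interior of $W$, and
\begin{gather*}
\|\Psi\|_{C^2}\lesssim\|\rho\|_{H^2}\|\chi\nabla h\|_{L^2}\lesssim\eta^{-N-5},\\
\|\nabla h-\Psi\|_{L^2(W)}\le\|(1-\chi)\nabla h\|_{L^2(W)}+\eta^2\|\nabla(\chi\nabla h)\|_{L^2}\lesssim\eta^{\frac{p-1}{2p}} .
\end{gather*}
The last bound uses \eqref{e.norm} and H\"older's inequality on the set $W\cap\{\chi\ne1\}$, which has volume $\lesssim\eta$. Applying \eqref{e.weak} to the components of $\Psi$, we conclude that
\[
\Big|\int_WF\cdot\nabla h\Big|\le\|F\|_{L^2(W)}\|\nabla h-\Psi\|_{L^2(W)}+\Big|\int_WF\cdot\Psi\Big|\lesssim\eta^{\frac{p-1}{2p}}+\e\,\eta^{-N-5}.
\]
For $\eta=\e^{1/(N+6)}$ the right-hand side is at most $2\e^\beta$. This proves \eqref{e.cube}, and with it the theorem. \qed

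\section{Proof of Corollary~\ref{cor}}

Let $f\in C_c^\infty(\R^N)$ with $\|f\|_{L^\infty}=1$, and set $z:=u-\bar u$. Then $z(X)=\int f\,d(\omega^X-\bar\omega^X)$, so it suffices to show that $|z(X)|\lesssim t^\kappa$. As $|z|\le2$, we may assume that $t<1$. Let $W$ be the Whitney cube that contains $X$. The interior H\"older estimate \cite[Theorem~8.24]{GT}, applied to $u$ and to $\bar u$, gives $|z(X)-z(Y)|\lesssim(|X-Y|/\ell)^\nu$ for all $Y\in W$ and some $\nu=\nu(N,\lambda)>0$. We average over $Y\in W\cap B_{r\ell}(X)$, with $0<r\le1$, and use \eqref{e.close} to get
\[
|z(X)|\lesssim r^\nu+r^{-N-1}t^\gamma .
\]
The choice $r=t^{\gamma/(N+1+\nu)}$ gives the claim with $\kappa=\frac{\gamma\nu}{N+1+\nu}$. \qed

\begin{thebibliography}{99}

\bibitem{Ancona}
A.~Ancona.
\newblock On strong barriers and an inequality of Hardy for domains in $\R^n$.
\newblock {\em J. London Math. Soc. (2)}, 34:274--290, 1986.

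\bibitem{AK}
S.~Armstrong and T.~Kuusi.
\newblock Elliptic homogenization from qualitative to quantitative.
\newblock arXiv:2210.06488.

\bibitem{CFK}
L.~A. Caffarelli, E.~B. Fabes, and C.~E. Kenig.
\newblock Completely singular elliptic-harmonic measures.
\newblock {\em Indiana Univ. Math. J.}, 30:917--924, 1981.

\bibitem{Dahlberg}
B.~E.~J. Dahlberg.
\newblock On the absolute continuity of elliptic measures.
\newblock {\em Amer. J. Math.}, 108:1119--1138, 1986.

\bibitem{DGQM}
G.~David, A.~Gloria, S.~Qi, and S.~Mayboroda.
\newblock Periodic homogenization and harmonic measures.
\newblock arXiv:2504.17396, 2025.

\bibitem{DKP}
M.~Dindo\v{s}, C.~Kenig, and J.~Pipher.
\newblock BMO solvability and the $A_\infty$ condition for elliptic operators.
\newblock {\em J. Geom. Anal.}, 21:78--95, 2011.

\bibitem{FKP}
R.~A. Fefferman, C.~E. Kenig, and J.~Pipher.
\newblock The theory of weights and the Dirichlet problem for elliptic equations.
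\newblock {\em Ann. of Math. (2)}, 134:65--124, 1991.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, Berlin, second edition, 1983.

\bibitem{Griso}
G.~Griso.
\newblock Interior error estimate for periodic homogenization.
\newblock {\em Anal. Appl.}, 4:61--79, 2006.

\bibitem{HL}
Q.~Han and F.~Lin.
\newblock {\em Elliptic partial differential equations}.
\newblock Courant Lecture Notes 1. American Mathematical Society, second edition, 2011.

\bibitem{Hara}
T.~Hara.
\newblock Strong barriers for weighted quasilinear equations.
\newblock arXiv:2211.12183.

\bibitem{JK}
D.~S. Jerison and C.~E. Kenig.
\newblock The Dirichlet problem in nonsmooth domains.
\newblock {\em Ann. of Math. (2)}, 113:367--382, 1981.

\bibitem{JKO}
V.~V. Jikov, S.~M. Kozlov, and O.~A. Ole{\u\i}nik.
\newblock {\em Homogenization of differential operators and integral functionals}.
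\newblock Springer, Berlin, 1994.

\bibitem{KKPT}
C.~Kenig, B.~Kirchheim, J.~Pipher, and T.~Toro.
\newblock Square functions and the $A_\infty$ property of elliptic measures.
\newblock {\em J. Geom. Anal.}, 26:2383--2410, 2016.

\bibitem{KP}
C.~E. Kenig and J.~Pipher.
\newblock The Dirichlet problem for elliptic equations with drift terms.
\newblock {\em Publ. Mat.}, 45:199--217, 2001.

\bibitem{KS}
C.~E. Kenig and Z.~Shen.
\newblock Homogenization of elliptic boundary value problems in Lipschitz domains.
\newblock {\em Math. Ann.}, 350:867--917, 2011.

\bibitem{Meyers}
N.~G. Meyers.
\newblock An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17:189--206, 1963.

\bibitem{MM}
L.~Modica and S.~Mortola.
\newblock Construction of a singular elliptic-harmonic measure.
\newblock {\em Manuscripta Math.}, 33:81--98, 1980/81.

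\bibitem{MT}
F.~Murat and L.~Tartar.
\newblock $H$-convergence.
\newblock In {\em Topics in the mathematical modelling of composite materials}, pages 21--43. Birkh\"auser, Boston, 1997.

\bibitem{SZ}
Z.~Shen and J.~Zhuge.
\newblock Large-scale harmonic measures and nontangential maximal functions in periodic homogenization.
\newblock arXiv:2603.21902, 2026.

\bibitem{Zhuge}
J.~Zhuge.
\newblock Regularity of a transmission problem and periodic homogenization.
\newblock arXiv:2008.06797.

\end{thebibliography}

\end{document}
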